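\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,euscript}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\ut}{{\mathfrak u}}
\newcommand{\X}{{\mathfrak X}}
\newcommand{\Xp}{{\mathfrak X}_+}
\newcommand{\XH}{{\mathfrak X}_{+,H}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\esi}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\ap}{\alpha}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\curle}{\preccurlyeq}
\newcommand{\hot}{{\mathsf{ht}}}
\newcommand{\bZ}{{\boldsymbol Z}}
\newcommand{\vbt}{V_{\bar\theta}}
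\newcommand{\sm}{\overline{\mathfrak m}}
\newcommand{\eP}{\EuScript P}
\newcommand{\sP}{\overline{\EuScript P}}

\begin{document}
\setlength{\parskip}{3pt plus 3pt}
\vskip1ex

\title[Short $q$-analogues via Euler's identity]
{Short $q$-analogues and cohomology of line bundles via Euler's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section*{Introduction}

\noindent
Let $G$ be a simple complex algebraic group with two root lengths, and $B$ a Borel
subgroup. If only short positive roots are admitted in the partition function that defines
Lusztig's $q$-analogues of weight multiplicity, one gets Panyushev's
{\it short $q$-analogues\/} $\sm_\lb^\mu(q)$. They record the Euler characteristic of a line
bundle $\cl_\bZ(\mu)^\star$ on $\bZ=G\times_B N$, where $N$ is the positive part of the
little adjoint module. The main theorem of Panyushev's paper \cite[Theorem\,4.10]{pa}
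concerns weights $\mu$ that are dominant for the long roots. It says that the vanishing of the
higher cohomology of $\cl_\bZ(\mu)^\star$, the non-negativity of the coefficients of all the
$\sm_\lb^\mu(q)$, and two explicit conditions on $\mu$ are equivalent to one another.
This is the vanishing result on which W.-W.~Li \cite{li} relies in his recent proof of
Panyushev's conjecture on jump polynomials. In this note, we give a short proof of the whole
theorem, see Theorem~\ref{thm:main}.

The hard part is the vanishing. Its prototype is the theorem of Hesselink \cite{hes} (for
$\mu=0$) and Broer \cite[Theorem\,2.4]{br93} on the cotangent bundle of $G/B$.
Following \cite{br93}, Panyushev resolves $\co_\bZ$ by a Koszul complex, estimates the highest
weights in the cohomology of the exterior powers that occur, and follows generators through
a hypercohomology spectral sequence. For dominant $\mu$, there is a second method,
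which applies the Grauert--Riemenschneider theorem to an auxiliary collapsing, see \cite{br94}
and \cite[Theorem\,4.2, Cor.\,4.3]{pa}. For the cotangent bundle, there are also proofs by
Frobenius splitting \cite{klt} and, in type $\mathbf A$, by affine Bott--Samelson varieties,
see \cite{gr} and the references there.

Our first aim is to prove the vanishing without any of these tools
(Section~\ref{sect:cohomol}). The closest earlier argument is that of Kumar, Lauritzen and
Thomsen \cite[\S\S\,3.2,\,3.4]{klt} for the cotangent bundle, and we borrow its frame.
They treat all weights in
\[
   \cC=\{\mu \mid (\mu,\beta^\vee)\ge -1 \ \text{ for every positive root } \beta\}
\]
at once, by induction on the degree $j$ along the fibres. For non-dominant $\mu$, a lemma of
Demazure \cite{dem} lowers the degree, a device also used in \cite{br94}. For dominant $\mu$,
their induction stops, and the real work is done by Frobenius splitting, Koszul resolutions and
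Hodge cohomology. We observe that, for short roots, the induction does not stop.
By Euler's identity, $\cs^jN^*$ is a direct summand of $\cs^{j-1}N^*\otimes N^*$; and
{\sl a dominant weight plus a short positive root always lies in $\cC$}. Thus the degree can be
lowered in the dominant case as well, and nothing is left to prove. Both facts are elementary,
but we have not seen them combined in this way. The step was suggested by Broer's formula for
the derivative of a $q$-analogue, see \cite[p.\,394]{br95} and \cite[Cor.\,2.2]{pa}.

Our second aim is to make the other implications self-contained
(Section~\ref{sect:short}). The Euler characteristic computation and a leading-term argument are
as in \cite{pa}, and we reprove them. The appeals made there to Heckman's branching formula
\cite{heck}, to a semi-direct product decomposition of the Weyl group, and to
\cite[Prop.\,2]{br97} are replaced with two comparisons of lengths of weights.
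Apart from textbook facts on roots and weights, the entire proof uses only the
Borel--Weil--Bott theorem and Demazure's lemma, i.e., the fact that $\co_{\BP^1}(-1)$ has no
cohomology.

\section{Notation}
\label{sect:notation}

\noindent
We mostly keep the notation of \cite{pa}. The ground field is $\BC$, and there is no loss in
taking $G$ simply connected. Fix a maximal torus $T\subset B$, with character group $\X$,
Weyl group $W$ and sign character $\esi:W\to\{\pm1\}$. The roots of $B$ form the set
$\Delta^+$ of {\sl positive\/} roots, and $\rho$ is their half-sum. Fix also a $W$-invariant
scalar product, with norm $\|\cdot\|$, and put $\beta^\vee=2\beta/\|\beta\|^2$.
\begin{itemize}
\item $\Delta^+_s$ and $\Delta^+_l$ consist of the short and the long positive roots;
$\Pi$ and $\Pi_s$ consist of the simple and the short simple roots.
\item $P_\ap\supset B$ is the minimal parabolic subgroup attached to $\ap\in\Pi$.
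\item $\Xp$ is the set of dominant weights, $\eta^+$ is the dominant weight in the orbit
$W\eta$, and $\XH=\{\mu\in\X\mid (\mu,\beta)\ge 0 \text{ for all }\beta\in\Delta^+_l\}$.
\item $\mu\curle\nu$ means that $\nu-\mu$ is a (possibly empty) sum of simple roots. On the root
lattice, $\hot$ is the linear function equal to $1$ on $\Pi$.
\item $V_\lb$ is the simple $G$-module with highest weight $\lb\in\Xp$. Its $\eta$-weight space
$V_\lb^\eta$ has dimension $m_\lb^\eta$.
\end{itemize}

The following facts from \cite{hum} are used freely. A simple reflection $s_\ap$ permutes
$\Delta^+\setminus\{\ap\}$. One has $\eta\curle\eta^+$ for any $\eta\in\X$. The set of weights
of $V_\lb$ is $W$-stable, its root strings are unbroken, and each of its elements $\eta$
satisfies $\eta\curle\lb$ and $\|\eta\|\le\|\lb\|$. Finally, Kostant's formula reads
\begin{equation}\label{eq:kostant}
  m_\lb^\mu=\sum_{w\in W}\esi(w)\,\eP\bigl(w(\lb+\rho)-\mu-\rho\bigr),
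  \quad\text{where}\quad
  \sum_\eta \eP(\eta)e^\eta=\prod_{\beta\in\Delta^+}\frac{1}{1-e^\beta}\,.
\end{equation}

All $B$-modules are rational and finite-dimensional, and $\BC_\eta$ is the one-dimensional
$B$-module of weight $\eta$. For a $B$-module $M$, let $\cl(M)$ be the sheaf of sections of
$G\times_BM\to G/B$, and write $H^i(M)=H^i(G/B,\cl(M))$. We call $M$ {\it acyclic\/} if
$H^i(M)=0$ for all $i\ge1$. Since $\cl$ is an exact functor, {\sl extensions and direct
summands of acyclic modules are acyclic}.

\section{Definitions and first properties}
\label{sect:def}

\noindent
The {\it little adjoint module\/} is $\vbt$, where $\bar\theta$ is the dominant short root.
Consider its subspaces
\[
   N=\vbt^+=\bigoplus_{\gamma\in\Delta^+_s}\vbt^\gamma
   \qquad\text{and}\qquad
   N_\ap=\bigoplus_{\gamma\in\Delta^+_s\setminus\{\ap\}}\vbt^\gamma \quad (\ap\in\Pi).
\]
The next lemma is standard.

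\begin{lm}\label{lm:N}
{\sf (i)} The nonzero weights of $\vbt$ are the short roots, each of multiplicity one.

{\sf (ii)} $N$ is $B$-stable and $N_\ap$ is $P_\ap$-stable.
\end{lm}
\begin{proof}
(i) The short roots form the orbit $W\bar\theta$, so they have multiplicity one. Write an
arbitrary nonzero weight as a sum of roots, $\eta=\beta_1+\dots+\beta_k$, with $k$ minimal.
Then all $(\beta_a,\beta_b)\ge0$, for otherwise $\beta_a+\beta_b$ is a root or zero. Hence
$\sum_a\|\beta_a\|^2\le\|\eta\|^2\le\|\bar\theta\|^2$, so that $k=1$ and $\eta$ is short.

(ii) The first claim is clear from (i). If $\gamma\in\Delta^+_s\setminus\{\ap\}$ and
$\beta\in\Delta^+\cup\{-\ap\}$, then some simple root other than $\ap$ has a positive
coefficient in $\gamma+\beta$. So if $\gamma+\beta$ is a weight of $\vbt$, it lies in
$\Delta^+_s\setminus\{\ap\}$.
\end{proof}

For $\lb\in\Xp$ and $\mu\in\X$, the {\it short $q$-analogue\/} is the polynomial
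\begin{equation}\label{eq:def}
  \sm_\lb^\mu(q)=\sum_{w\in W}\esi(w)\,\sP_q\bigl(w(\lb+\rho)-\mu-\rho\bigr),
  \quad\text{where}\quad
  \sum_\eta\sP_q(\eta)e^\eta=\prod_{\gamma\in\Delta^+_s}\frac{1}{1-qe^\gamma}\,.
\end{equation}
The coefficient $[q^j]\sP_q(\eta)$ counts the multisets of $j$ short positive roots with sum
$\eta$. It is therefore the multiplicity of the weight $-\eta$ in the symmetric power $\cs^jN^*$.

Recall that $\cC=\{\mu\in\X\mid(\mu,\beta^\vee)\ge-1\text{ for all }\beta\in\Delta^+\}$.
We will move inside $\cC$ in two ways, the second of which is taken from \cite[\S\,3.2]{klt}.

\begin{lm}\label{lm:moves}
{\sf (i)} If $\mu\in\Xp$ and $\gamma\in\Delta^+_s$, then $\mu+\gamma\in\cC$.

{\sf (ii)} If $\mu\in\cC$, $\ap\in\Pi$ and $(\mu,\ap^\vee)=-1$, then $\mu+\ap\in\cC$.
\end{lm}
\begin{proof}
(i) A positive root $\beta$ is not a negative multiple of $\gamma$, and $\gamma$ is short.
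Hence the integer $(\gamma,\beta^\vee)$ is strictly greater than
$-2\|\gamma\|/\|\beta\|\ge-2$.

(ii) Here $\mu+\ap=s_\ap\mu$. It remains to note that $s_\ap$ permutes
$\Delta^+\setminus\{\ap\}$ and that $(s_\ap\mu,\ap^\vee)=1$.
\end{proof}

\section{Cohomology of line bundles}
\label{sect:cohomol}

\subsection{Statement of the vanishing theorem}
Let $\bZ=G\times_BN$. For $\mu\in\X$, let $\cl_\bZ(\mu)^\star$ be the pull-back of
$\cl(\BC_\mu)^\star=\cl(\BC_{-\mu})$ to $\bZ$. Put
\[
   M_j(\mu)=\cs^jN^*\otimes\BC_{-\mu}\quad (j\ge0),\qquad M_{-1}(\mu)=0 .
\]
The projection $\bZ\to G/B$ is affine, and the direct image of $\cl_\bZ(\mu)^\star$ is
$\bigoplus_j\cl(M_j(\mu))$. Hence
\begin{equation}\label{eq:graded}
   H^i(\bZ,\cl_\bZ(\mu)^\star)=\bigoplus_{j\ge0}H^i(M_j(\mu)).
\end{equation}

\begin{thm}\label{thm:vanish}
If $\mu\in\cC$, then every $M_j(\mu)$ is acyclic. Equivalently,
$H^i(\bZ,\cl_\bZ(\mu)^\star)=0$ for all $i\ge1$.
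\end{thm}

\subsection{Two facts on the flag variety}
Both of the following results can be found in \cite{dem}; we state them in our sign convention.

\begin{thm}[Borel--Weil--Bott]\label{thm:bwb}
Let $\eta\in\X$. If $\eta+\rho=w(\lb+\rho)$ with $\lb\in\Xp$ and $w\in W$, then
$H^i(\BC_{-\eta})$ is $V_\lb^*$ when $i$ is the length of $w$, and is zero for the other $i$.
If $\eta+\rho$ is not of this form, then all the $H^i(\BC_{-\eta})$ are zero.
\end{thm}

\begin{lm}[Demazure]\label{lm:dem}
If $\ap\in\Pi$, $(\mu,\ap^\vee)=-1$, and $E$ is a $P_\ap$-module, then
$H^i(E\otimes\BC_{-\mu})=0$ for all $i\ge0$.
\end{lm}

\noindent
Indeed, on each fibre of the $\BP^1$-bundle $G/B\to G/P_\ap$, the sheaf
$\cl(E\otimes\BC_{-\mu})$ is a sum of copies of $\co_{\BP^1}(-1)$. So all its direct images
on $G/P_\ap$ are zero.

\subsection{Proof of Theorem~\ref{thm:vanish}}
We use induction on $j$, starting with the trivial case $j=-1$. Let $j\ge0$, and assume that
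$M_{j-1}(\mu')$ is acyclic for {\sl every\/} $\mu'\in\cC$. Take $\mu\in\cC$.

\textbf{A) \textsf{$\mu$ is dominant.}} \\
For $j=0$, apply Theorem~\ref{thm:bwb}. For $j\ge1$, choose a basis $x_1,\dots,x_n$ of $N^*$ and
consider differentiation followed by multiplication:
\[
   \cs^jN^*\longrightarrow \cs^{j-1}N^*\otimes N^*\longrightarrow \cs^jN^*,\qquad
   f\mapsto\sum_k\frac{\partial f}{\partial x_k}\otimes x_k
   \mapsto\sum_k x_k\frac{\partial f}{\partial x_k}=jf .
\]
Both maps commute with $GL(N)$, hence with $B$. Therefore $M_j(\mu)$ is a direct summand of the
$B$-module $M_{j-1}(\mu)\otimes N^*$. A $B$-stable complete flag in $N^*$ gives a filtration of
this module with quotients
\[
   M_{j-1}(\mu)\otimes\BC_{-\gamma}=M_{j-1}(\mu+\gamma),\qquad\gamma\in\Delta^+_s .
\]
They are acyclic by Lemma~\ref{lm:moves}(i) and the induction hypothesis. Hence so is $M_j(\mu)$.

\textbf{B) \textsf{$\mu$ is not dominant}} (cf. \cite[\S\,3.2]{klt}). \\
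As $\mu\in\cC$, there is an $\ap\in\Pi$ with $(\mu,\ap^\vee)=-1$. Restricting polynomials
from $N$ to $N_\ap$, we get an exact sequence of $B$-modules
\[
   0\to K\to M_j(\mu)\to \cs^jN_\ap^*\otimes\BC_{-\mu}\to0 .
\]
The last module is acyclic by Lemmas~\ref{lm:N}(ii) and \ref{lm:dem}. If $\ap$ is long, then
$N_\ap=N$ and $K=0$. If $\ap$ is short, then $N_\ap$ is a hyperplane, whose equation spans the
$B$-submodule $(N/N_\ap)^*\simeq\BC_{-\ap}$ of $N^*$. Multiplication by this equation identifies
$M_{j-1}(\mu+\ap)$ with $K$, so $K$ is acyclic by Lemma~\ref{lm:moves}(ii) and the induction
hypothesis. In either case, $M_j(\mu)$ is acyclic. \qed

\section{Non-negativity of short $q$-analogues}
\label{sect:short}

\noindent
We can now prove Panyushev's theorem in full.

\begin{thm}[{\cite[Theorem\,4.10]{pa}}]\label{thm:main}
Let $\mu\in\XH$. Each of the following conditions implies the other three:
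\begin{itemize}
\item[\sf (i)] \ $H^i(\bZ,\cl_\bZ(\mu)^\star)=0$ for every $i\ge1$;
\item[\sf (ii)] \ for every $\lb\in\Xp$, the coefficients of $\sm_\lb^\mu(q)$ are non-negative;
\item[\sf (iii)] \ $\mu^+$ is the only dominant weight $\nu$ with $\mu\curle\nu\curle\mu^+$;
\item[\sf (iv)] \ $(\mu,\gamma^\vee)\ge-1$ for every $\gamma\in\Delta^+_s$.
\end{itemize}
\end{thm}

\begin{proof}
(iv)\,$\Rightarrow$\,(i). A weight in $\XH$ satisfying (iv) lies in $\cC$, so
Theorem~\ref{thm:vanish} applies.

(i)\,$\Rightarrow$\,(ii). The module $\BC_{-\eta}$ occurs $[q^j]\sP_q(\eta-\mu)$ times as a
composition factor of $M_j(\mu)$. The Euler characteristic is additive, so
Theorem~\ref{thm:bwb} gives
\[
  \sum_i(-1)^i\dim\operatorname{Hom}_G\bigl(V_\lb^*,H^i(M_j(\mu))\bigr)
  =\sum_{w\in W}\esi(w)\,[q^j]\sP_q\bigl(w(\lb+\rho)-\rho-\mu\bigr)=[q^j]\,\sm_\lb^\mu(q).
\]
By (i) and \eqref{eq:graded}, only the term with $i=0$ remains on the left.

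(ii)\,$\Rightarrow$\,(iii). Let $\nu\in\Xp$ and $\mu\curle\nu\curle\mu^+$. We first check, as in
\cite[Prop.\,4.8]{pa}, that $\sm_\nu^\mu(q)\ne0$. If $(\mu,\ap)<0$ for some $\ap\in\Pi$,
then $\ap$ is short. Hence $s_\ap$ permutes $\Delta^+_l$, and the weight $s_\ap\mu$, which exceeds
$\mu$ by a positive multiple of $\ap$, is again in $\XH$. Finitely many such steps lead to
$\mu^+$. Thus $\mu^+-\mu$ is a sum of elements of $\Pi_s$, and hence so is $\nu-\mu$.
It follows that $q^a$, with $a=\hot(\nu-\mu)$, occurs in $\sP_q(\nu-\mu)$. For $w\ne1$, the weight
$w(\nu+\rho)-\mu-\rho$ has height less than $a$, so it is not a sum of $a$ positive roots.
Therefore $q^a$ does not cancel in $\sm_\nu^\mu(q)$, and (ii) yields $\sm_\nu^\mu(1)>0$.

For $A\subset\Delta^+_l$, let $\sigma_A$ be the sum of the roots in $A$. At $q=1$, the generating
function in \eqref{eq:def} is the one in \eqref{eq:kostant} multiplied by
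$\prod_{\beta\in\Delta^+_l}(1-e^\beta)=\sum_A(-1)^{\#A}e^{\sigma_A}$. Consequently
(cf. \cite[\S\,6.1]{pa}),
\[
   \sm_\nu^\mu(1)=\sum_{A\subset\Delta^+_l}(-1)^{\#A}\,m_\nu^{\mu+\sigma_A},
\]
and some $\mu+\sigma_A$ must be a weight of $V_\nu$. We have $(\mu,\sigma_A)\ge0$ because
$\mu\in\XH$, and $(\nu,\mu^+-\nu)\ge0$ because $\nu\in\Xp$. Hence
\[
   \|\nu\|^2\ge\|\mu+\sigma_A\|^2\ge\|\mu\|^2=\|\mu^+\|^2\ge\|\nu\|^2+\|\mu^+-\nu\|^2 ,
\]
which forces $\nu=\mu^+$.

(iii)\,$\Rightarrow$\,(iv). Suppose that $(\mu,\gamma^\vee)=-k\le-2$ for some
$\gamma\in\Delta^+_s$. Both $\mu$ and $s_\gamma\mu=\mu+k\gamma$ are weights of $V_{\mu^+}$.
Hence so are $\mu+\gamma$ and $\nu:=(\mu+\gamma)^+$, and we get
$\mu\curle\mu+\gamma\curle\nu\curle\mu^+$. But
$\|\nu\|^2=\|\mu\|^2-(k-1)\|\gamma\|^2<\|\mu^+\|^2$. Thus $\nu\ne\mu^+$, and (iii) fails.
\end{proof}

\section{Concluding remarks}
\label{sect:remarks}

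\subsection{}
The existence of long roots was never used. If $G$ is simply laced and all roots are called
short, then $\vbt$ is the adjoint module, $N$ is the nilradical $\ut$ of the Lie algebra of $B$,
$\bZ$ is the cotangent bundle of $G/B$, and $\XH=\X$. So the same argument proves Broer's
criterion (\cite[Theorem\,2.4]{br93}, \cite[Prop.\,2]{br97}) in types $\mathbf A$, $\mathbf D$
and $\mathbf E$. It does not cover the cotangent bundle in the other types, because
Lemma~\ref{lm:moves}(i) can fail for a long root $\gamma$. Nor does it replace \cite{klt} in
positive characteristic, since step A) divides by $j$.

\subsection{}
Let $\rho_l$ be the sum of the fundamental weights attached to the long simple roots.
In \cite[Cor.\,4.3]{pa}, the Grauert--Riemenschneider theorem is used to show that the higher
cohomology of $\cl_\bZ(\mu)^\star$ vanishes if $\mu+\rho_l\in\Xp$. This also follows from
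Section~\ref{sect:cohomol}. If such a $\mu$ is dominant, then Theorem~\ref{thm:vanish} applies.
If not, then $(\mu,\ap^\vee)=-1$ for a long simple root $\ap$. In that case $N=N_\ap$ is a
$P_\ap$-module, and all the cohomology vanishes by Lemma~\ref{lm:dem}.

\end{document}
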